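\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Dc}{\mathrm{D}}
\newcommand{\Dlis}{\mathrm{D}_{\mathrm{lis}}}
\newcommand{\Ds}{\mathrm{D}_{\blacksquare}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
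\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}

\title{On the spectral action for $\GL_n$ and constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a sum of irreducible $\ell$-adic representations of the Weil group of $\Q_p$, no two of which differ by an unramified twist. K.~H.~Nguyen determined how the line bundles on the component of $\phi$ act on the corresponding sheaf on $\Bun_n$. We give a short proof of this theorem, starting, as the original proof does, from the known case of an irreducible parameter. Boyer's trick, the nested inductions and the case analysis of modifications are replaced by one computation of a constant term, which comes down to stratifying a projective space by a flag of linear subspaces.
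\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix two different primes $p$ and $\ell$, write $W$ for the Weil group of $\Q_p$, and put $\Lambda=\overline{\Q}_\ell$. The categorical local Langlands conjecture of Fargues and Scholze \cite{FS} for $\GL_n$ compares the stack $\Bun_n$ of rank $n$ vector bundles on the Fargues--Fontaine curve with the stack $\Par_n=[Z^1(W,\GL_n)_\Lambda/\GL_n]$ of $L$-parameters. The two are linked by the spectral action $\star$ of $\Perf(\Par_n)$ on the category $\Dlis(\Bun_n)^\omega$ of compact lisse $\Lambda$-sheaves. This action is constructed indirectly and is hard to evaluate on a given sheaf. Nguyen \cite{Ngu} evaluated it at the parameters $\phi$ that satisfy the following condition.
\begin{enumerate}
\item[(A)] We have $\phi=\phi_1\oplus\dots\oplus\phi_r$ with $\phi_i$ irreducible of dimension $n_i$, and $\phi_i$ is not an unramified twist of $\phi_j$ when $i\neq j$.
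\end{enumerate}
Our purpose is to give a short proof of that result. Such a $\phi$ is fixed throughout.

\subsection{Line bundles and irreducible sheaves}

The centralizer of $\phi$ is $\Gm^r$. We write its character group $\Z^r$ additively, with basis $e_1,\dots,e_r$. The connected component $[C_\phi]$ of $\phi$ in $\Par_n$ is the quotient of $\Gm^r$ by the trivial action of $\Gm^r$ (Proposition \ref{prop:component}). So a character $\chi=(d_1,\dots,d_r)$ gives a line bundle $C_\chi$ on $[C_\phi]$, which we extend by zero to $\Par_n$. On the side of $\Bun_n$ it gives the following objects.
\begin{enumerate}
\item[$\bullet$] The point $b_\chi\in B(\GL_n)$ whose bundle is $\bigoplus_i\cG(n_i,d_i)$, where $\cG(m,d)$ denotes the semistable bundle of rank $m$ and degree $d$. We put $d_\chi=\langle2\rho,\nu_{b_\chi}\rangle$.
\item[$\bullet$] An irreducible representation $\pi_\chi$ of $G_{b_\chi}$. This group is a product of inner forms of general linear groups, one for each slope $\lambda$. The factor of $\pi_\chi$ at $\lambda$ is the representation with $L$-parameter $\bigoplus_{d_i/n_i=\lambda}\phi_i$.
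\item[$\bullet$] The sheaf $\F_\chi=i_{b_\chi!}\sigma_\chi[-d_\chi]$, where $\sigma_\chi=\delta_{b_\chi}^{-1/2}\otimes\pi_\chi$ and $\delta_b$ is the modulus character attached to $b$.
\end{enumerate}
Thus $\F_0$ is the representation $\pi_0$ of $\GL_n(\Q_p)$ with parameter $\phi$, placed on the stratum of the trivial bundle.

\begin{theorem}[Nguyen {\cite[Theorems 1.2 and 4.5]{Ngu}}]\label{thm:main}
If $\phi$ satisfies \textup{(A)}, then for every $\chi\in\Z^r$ there is an isomorphism
\[
C_\chi\star\F_0\simeq\F_\chi .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $r=1$ is due to Ansch\"utz--Le Bras \cite{AL} and Hansen \cite{Han20}. We take it as known, together with the agreement of Fargues--Scholze parameters with classical ones \cite{FS,HKW}. Both are also inputs of \cite{Ngu}. They are stated in Theorem \ref{thm:inputs}.
\item The proof in \cite[\S\S5--6]{Ngu} first extends Boyer's trick to shtuka spaces between two non-basic bundles. It then runs inductions on $r$ and on $\sum d_i$, and it excludes unwanted stalks by a case study of the Newton polygons that a modification can produce. Zou \cite{Zou25} extends the theorem to parameters of Langlands--Shahidi type and to integral coefficients, following the same inductive scheme. We use no result of either paper, and we do not reprove Zou's extensions.
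\end{enumerate}
\end{remark}

Here is the plan of the proof. For a sheaf $A$ and a character $\xi$, the complex
\begin{equation}\label{eq:h}
h_\xi(A)=\RHom_{G_{b_\xi}}\big(i_{b_\xi}^*A,\ \sigma_\xi[-d_\xi]\big)
\end{equation}
measures the presence of $\F_\xi$ in $A$. The theorem is a formal consequence of the identity $h_\xi(C_\xi\star A)\simeq h_0(A)$ for sheaves $A$ that belong to the component $[C_\phi]$.

To prove this identity, we consider the stack of bundles with a flag whose graded pieces have ranks $n_1,\dots,n_r$ and degrees $\chi$. On the graded pieces we place the eigensheaves supplied by the case $r=1$. Integrating $A$ against them defines a constant term $\CT_\chi(A)$, which has two properties.
\begin{enumerate}
\item An elementary modification of a flagged bundle modifies exactly one graded piece. This yields a Leibniz rule for the standard Hecke operator. Its $r$ terms are told apart by the inertia group, and the $i$-th term reads $\CT_\chi(C_{e_i}\star A)\simeq\CT_{\chi-e_i}(A)$.
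\item If $d_1/n_1\geq\dots\geq d_r/n_r$, the flag splits, and $h_\chi(A)$ is the dual of $\CT_\chi(A)$ by Frobenius reciprocity.
\end{enumerate}
The inequalities in (2) hold for $\xi$ once the $\phi_i$ are suitably numbered, and they hold for $0$ under every numbering. So (1) and (2) give the identity. The gain over the earlier proofs is that (1) holds for every $\chi$, so we never have to find out which bundle a modification produces.

\begin{remark}
\begin{enumerate}
\item Computing a Hecke operator by its position relative to a flag is the method of Braverman--Gaitsgory \cite{BG}; see also \cite{FH}. On the Fargues--Fontaine curve a version of it occurs in the proof of \cite[Theorem IX.7.2]{FS}. The closest precedent for our argument is the work of Hamann \cite{Ham}, who filters the Hecke transforms of Eisenstein series for a Borel subgroup, splits the filtration by the Weil action, and so constructs eigensheaves for generic toral parameters. Property (2) is an instance of the known relation between Eisenstein functors and strata \cite{Han23,HI,HHS}.
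\item From \cite{Ngu} we keep the ideas of isolating $C_{e_i}$ inside the standard Hecke operator by the Weil action, of restricting the possible stalks by their parameters, and of exploiting the invertibility of $C_\chi$.
\item The compatibility of general constant terms with Hecke operators is announced in \cite{HHS}. Hansen--Mann \cite{HM} deduce the whole categorical conjecture for $\GL_n$ from a conjectural compatibility with Eisenstein series. We need neither statement, and we stay within the sheaf theory of \cite{FS}.
\end{enumerate}
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:general} states the results that we quote and proves a Gysin triangle for lisse sheaves. Sections \ref{sec:par} and \ref{sec:sheaves} make $C_\chi$ and $\F_\chi$ explicit. Properties (1) and (2) are proved in Section \ref{sec:leibniz}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:blocks} shows that the same argument recovers Nguyen's decomposition of the category attached to $[C_\phi]$.

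\section*{Notation}
\begin{itemize}
\item $I\subset W$ is the inertia group. We fix $\sqrt p\in\Lambda$ and write $\langle k\rangle$ for the shift and Tate twist $[k](k/2)$. All functors are derived.
\item The base of all v-stacks is $*=\mathrm{Spd}\,\overline{\mathbb F}_p$, and $\Div^1$ classifies degree one divisors $\Delta$ on the curve. Pullback from $X$ to $X\times\Div^1$ is omitted from the notation.
\item For $b\in B(\GL_n)$, $\E_b$ is the associated bundle and $G_b$ is the group of $\Q_p$-points of the $\sigma$-centralizer. The slopes of the Newton point $\nu_b$ are the negatives of those of $\E_b$, and $2\rho$ is the sum of the positive roots.
\item $\delta_b$ is the transfer to $G_b$ of the modulus character of the parabolic subgroup on whose unipotent radical $\nu_b$ is positive.
\item $\Dc(G)$ is the derived category of smooth $\Lambda$-representations of $G$, and $\ind$ is unnormalized induction. $\Nrd$ is the reduced norm.
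\item If $\psi$ is an irreducible $m$-dimensional representation of $W$, then $\pi(\psi,d)$ is the supercuspidal representation of $\Aut\cG(m,d)$ attached to $\psi$ by the local Langlands and Jacquet--Langlands correspondences.
\item $n_{<i}=\sum_{j<i}n_j$, $n_{>i}=\sum_{j>i}n_j$, $m_i=n_{>i}-n_{<i}$, and $m(\chi)=\sum_im_id_i$.
\end{itemize}

\section{Generalities on sheaves on $\Bun_n$}\label{sec:general}

\subsection{Solid and lisse sheaves}

Let $\Ds(X)$ be the category of solid $\Lambda$-sheaves on a small v-stack $X$. If $S$ is a v-stack over $\Div^1$, a projective or affine bundle over $S$ means the diamond attached to such a bundle over the divisor $\Delta$. We use the following facts, of which the first two also hold with coefficients $\Z_\ell$.
\begin{enumerate}
\item[(S1)] For any map $f$, the functor $f^*$ has a left adjoint $f_\natural$ and a right adjoint $f_*$. Both commute with base change, and $f_\natural$ satisfies the projection formula \cite[VII.2.4, VII.3.1]{FS}.
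\item[(S2)] If $f$ is a projective bundle of relative dimension $m$, then $f_\natural\simeq f_*\langle2m\rangle$ \cite[VII.3.5]{FS}.
\item[(S3)] If $w$ is a separated, $\ell$-cohomologically smooth map of spatial diamonds, then $w_\natural\Z_\ell\simeq\varprojlim_kw_!w^!\Z/\ell^k$ \cite[VII.5.2]{FS}. So $w_\natural\Z_\ell$ is $\ell$-complete, and its reduction modulo $\ell$ is a bounded constructible \'etale complex \cite[\S23]{Sch}.
\end{enumerate}
Exhausting an affine space by balls, we get from (S3) that $u_\natural\Lambda\simeq\Lambda$ for every affine bundle $u$.

The \emph{lisse} sheaves are those generated under shifts and colimits by the $w_\natural\Lambda$, with $w$ separated, representable in locally spatial diamonds and $\ell$-cohomologically smooth \cite[VII.6.1]{FS}. They are stable under pullback. With torsion coefficients the next lemma would just be excision. Excision can fail for lisse $\Lambda$-sheaves, so we give a proof, by tubular neighbourhoods in the spirit of \cite{Hub}.

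\begin{lemma}\label{lem:gysin}
Let $f:Y\to S$ be a projective bundle, $\iota:Z\to Y$ a linear subbundle of codimension $c$, and $j:U\to Y$ its complement. For every lisse sheaf $B$ on $Y$ there is an exact triangle
\[
(fj)_\natural j^*B\longrightarrow f_\natural B\longrightarrow(f\iota)_\natural\iota^*B\langle2c\rangle .
\]
\end{lemma}

\begin{proof}
Let $B^\circ$ be the fibre of $B\to\iota_*\iota^*B$. By (S2) it suffices to show that the natural map $f_*j_\natural j^*B\to f_*B^\circ$ is an isomorphism. By (S1) and (S2), both sides commute with base change in $S$ and with colimits in $B$. We may therefore assume that $S$ is strictly totally disconnected. As $\Lambda$ is a filtered colimit of finite free $\Z_\ell$-modules, we may also assume that $B=w_\natural\Z_\ell$ with $w$ as in (S3). Put $\overline B=B/\ell$.

Choose homogeneous coordinates $(x:y)$, where $x$ and $y$ are tuples and $Z=\{y=0\}$. Using maximum norms, define quasicompact open subsets
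\[
U_k=\{|p^kx|\leq|y|\},\qquad N_k=\{|y|\leq|p^kx|\},
\]
and let $j_k:U_k\to Y$ be the inclusion. Since $U=\bigcup U_k$, it is enough to show that $f_*j_{k\natural}j_k^*B\to f_*B^\circ$ is an isomorphism for large $k$. Both sides are $\ell$-complete by (S3), so we may reduce modulo $\ell$. We obtain the map of \'etale complexes
\begin{equation}\label{eq:tube}
(fj_k)_!j_k^*\overline B\longrightarrow(fj)_!j^*\overline B .
\end{equation}

The constructible complex $\overline B|_{N_0}$ and the pullback of $\overline B|_Z$ under $(x:y)\mapsto(x:0)$ agree on $Z=\varprojlim N_k$. Hence they agree on some $N_{k_0}$ \cite[\S20]{Sch}. Let $k\geq k_0$. Then $U\setminus U_k\subset N_{k_0}$, so the cone of \eqref{eq:tube} is unchanged if $U_k$ and $U$ are replaced by their intersections with $N_{k_0}$. Map these intersections to $Z\times\mathbb P^{c-1}$ by $(x:y)\mapsto([x],[y])$. Locally on the target they are products with the annulus $|p^k|\leq|t|\leq|p^{k_0}|$ and with the punctured disc $0<|t|\leq|p^{k_0}|$, and $\overline B$ is pulled back from the target. The inclusion of this annulus in this punctured disc is an isomorphism on compactly supported cohomology. By the projection formula, \eqref{eq:tube} is an isomorphism.
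\end{proof}

\subsection{Harder--Narasimhan strata}

The locally closed stratum $i_b:\Bun_n^b\to\Bun_n$ is the classifying stack of $\Aut(\E_b)=\widetilde G_b^0\rtimes G_b$, where $\widetilde G_b^0$ consists of the automorphisms that are trivial on the Harder--Narasimhan graded pieces \cite[\S III.5]{FS}. It is open if $\E_b$ is semistable. The lisse sheaves on it form the category $\Dc(G_b)$ \cite[VII.7.1]{FS}. For every closed subgroup $Q\subset G_b$, the symmetric monoidal functor
\begin{equation}\label{eq:ff}
\Dc(Q)\longrightarrow\Ds([*/\widetilde G_b^0\rtimes Q])
\end{equation}
is fully faithful, by the same proof. Indeed $\widetilde G_b^0$ has the homology of a point, so for $H\subset Q$ open and pro-$p$, maps out of the generator $\Lambda[Q/H]$ are the $H$-invariants on both sides.

Extension by zero $i_{b!}$ identifies $\Dc(G_b)$ with the sheaves whose other stalks vanish, and these subcategories form a semi-orthogonal decomposition of $\Dlis(\Bun_n)$. A sheaf is compact if and only if it has finitely many non-zero stalks and each is bounded with finitely generated cohomology. It is universally locally acyclic (ULA) if and only if its stalks are admissible complexes. See \cite[\S VII.7]{FS} and \cite[\S1.1]{Han23}. In particular, the stalks of a compact ULA sheaf have cohomology of finite length.

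\subsection{Hecke operators and $L$-parameters}

Let $\Hck_n$ classify the data $(\Delta,\E\subset\E')$, where $\E$ and $\E'$ are bundles of rank $n$ and $\E'/\E$ is a line bundle on $\Delta$. Let $s,t:\Hck_n\to\Bun_n\times\Div^1$ send such a point to $(\E,\Delta)$ and to $(\E',\Delta)$. Then $s$ is the projective bundle of lines in $\E(\Delta)|_\Delta$, and $t$ is that of rank one quotients of $\E'|_\Delta$. The Hecke operators of the standard representation and of its dual are
\[
TA=t_\natural s^*A\langle1-n\rangle,\qquad T^\vee A=s_\natural t^*A\langle1-n\rangle .
\]
As in \cite{Ngu}, the normalization is such that $T$ raises degrees by one. For every $X$, the pullback
\begin{equation}\label{eq:drinfeld}
\Ds(X\times[*/W])\longrightarrow\Ds(X\times\Div^1)
\end{equation}
is fully faithful \cite[VII.2.7]{FS}. For $A$ lisse, $TA$ and $T^\vee A$ lie in its image and are lisse sheaves on $\Bun_n$ with an action of $W$. They are ULA if $A$ is \cite[\S IX.2]{FS}.

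The following theorem collects the remaining results that we quote about these operators.

\begin{theorem}\label{thm:inputs}
\begin{enumerate}
\item \textup{(\cite[X.1.1, X.1.3]{FS})} The monoidal category $\Perf(\Par_n)$ acts $\Lambda$-linearly on $\Dlis(\Bun_n)^\omega$. If $\cV$ is the universal representation of $W$ on $\Par_n$, then $\cV\star A\simeq TA$ and $\cV^\vee\star A\simeq T^\vee A$, equivariantly for $W$.
\item \textup{(\cite[IX.7.2, IX.7.4]{FS}, \cite[Theorem 6.6.1]{HKW}, \cite[Theorem 5.2.1]{Zou22})} Let $\cZ=\mathcal O(\Par_n)$, which acts on the identity functor by \textup{(1)}. If $\pi$ is an irreducible representation of $G_b$, then $\cZ$ acts on $i_{b!}(\delta_b^{-1/2}\otimes\pi)$ by evaluation at the semisimplified classical $L$-parameter of $\pi$, viewed as an $n$-dimensional representation of $W$.
\item \textup{(\cite[Theorem 1.2]{AL}, \cite[Theorem 1.5]{Han20})} Let $\psi$ be an irreducible $m$-dimensional representation of $W$. Let $\cA(\psi,d)$ be the extension by zero of $\pi(\psi,d)$ from the stratum of $\cG(m,d)$ to $\Bun_m$. Then $\bigoplus_d\cA(\psi,d)$ is a Hecke eigensheaf with eigenvalue $\psi$. In particular
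\[
T^\vee\cA(\psi,d)\simeq\cA(\psi,d-1)\boxtimes\psi^\vee .
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:centre}
If $z\in\cZ$ acts on a compact sheaf $A$ by a scalar, then it acts by the same scalar on $i_{b!}\sigma$ for every subquotient $\sigma$ of a cohomology group of $i_b^*A$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of an open substack in which $\Bun_n^b$ is closed. The maps $A\leftarrow j_\natural j^*A\to i_{b!}i_b^*A$ commute with $z$ and are isomorphisms on the stalk at $b$. So $z$ acts by that scalar on $i_{b!}i_b^*A$. By naturality it does so on the cohomology groups and on their subquotients.
\end{proof}

\section{The component of the stack of $L$-parameters}\label{sec:par}

The following description is well known; compare \cite[\S3]{Ngu}.

\begin{proposition}\label{prop:component}
The representation $\phi|_I$ is multiplicity free, and $[C_\phi]\simeq[\Gm^r/\Gm^r]$ for the trivial action. There is an $I$-equivariant isomorphism $\cV|_{[C_\phi]}\simeq\bigoplus_iC_{e_i}\otimes\phi_i$.
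\end{proposition}

\begin{proof}
Choose an irreducible constituent $\tau_i$ of $\phi_i|_I$, with stabilizer $W_i\subset W$. Since $W_i/I\simeq\Z$, Clifford theory gives $\phi_i=\ind_{W_i}^W\widetilde\tau_i$ for an extension $\widetilde\tau_i$ of $\tau_i$. The other extensions induce to the unramified twists of $\phi_i$. By (A) the $W$-orbits of the $\tau_i$ are therefore disjoint, which is the first claim.

View $\Par_n$ as the stack of Weil--Deligne representations $(V,N)$ \cite[\S VIII.2]{FS}. The locus where $V|_I$ is fibrewise isomorphic to $\phi|_I$ is open and closed. On it $L_i=\Hom_{I}(\widetilde\tau_i,V)$ is a line bundle with an action of $W_i/I$, and
\[
V=\bigoplus_i\ind_{W_i}^W(\widetilde\tau_i\otimes L_i).
\]
The operator $N$ commutes with $I$, so it acts on $L_i$ by a scalar. The relation $wNw^{-1}=|w|N$ then forces $N=0$. Hence the locus classifies $r$ line bundles, each with an automorphism. It is thus the connected stack $[\Gm^r/\Gm^r]$, and $L_i=C_{e_i}$. Restricting the displayed formula to $I$ gives the last claim.
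\end{proof}

Let $\cD\subset\Dlis(\Bun_n)^\omega$ be the direct summand on which the idempotent of $[C_\phi]$ acts as the identity. It contains $\F_0$ by Theorem \ref{thm:inputs}(2). The functor $C_\chi\star-$ is an auto-equivalence of $\cD$ with inverse $C_{-\chi}\star-$. For $A\in\cD$ we have $I$-equivariant isomorphisms
\begin{equation}\label{eq:T}
TA\simeq\bigoplus_i(C_{e_i}\star A)\otimes\phi_i,\qquad T^\vee A\simeq\bigoplus_i(C_{-e_i}\star A)\otimes\phi_i^\vee .
\end{equation}
In particular every $C_\chi\star-$ preserves ULA sheaves.

\section{Irreducible sheaves with parameter $\phi$}\label{sec:sheaves}

For $\chi=(d_1,\dots,d_r)$ put $\lambda_i=d_i/n_i$ and $\cG_i=\cG(n_i,d_i)$. We call $\chi$ \emph{dominant} if $\lambda_1\geq\dots\geq\lambda_r$. Let $\psi_i$ be an unramified twist of $\phi_i$ such that
\[
\pi(\psi_i,d)=\pi(\phi_i,d)\otimes|\Nrd|^{m_i/2}\quad\text{for all }d.
\]
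Dominance and the $\psi_i$ depend on the numbering of the $\phi_i$. The objects $C_\chi$, $\F_\chi$ and $h_\chi$ depend only on the function $\phi_i\mapsto d_i$.

\begin{lemma}\label{lem:induced}
Let $\chi$ be dominant and $b=b_\chi$. Let $Q\subset G_b$ be the parabolic subgroup that stabilizes the flag with steps $\cG_1\oplus\dots\oplus\cG_i$. Then
\[
d_\chi=m(\chi)\qquad\text{and}\qquad\sigma_\chi\simeq\ind_Q^{G_b}\big(\pi(\psi_1,d_1)\boxtimes\dots\boxtimes\pi(\psi_r,d_r)\big).
\]
\end{lemma}

\begin{proof}
We have $d_\chi=\sum_{i<j}n_in_j(\lambda_i-\lambda_j)=\sum_{i<j}(n_jd_i-n_id_j)=m(\chi)$. Similarly, on the Levi factor $\prod_i\Aut\cG_i$ of $Q$ we have
\[
\prod_i|\Nrd\,g_i|^{m_i}=\prod_{i<j}|\Nrd\,g_i|^{n_j}|\Nrd\,g_j|^{-n_i}.
\]
The pairs with $\lambda_i=\lambda_j$ contribute the modulus character of $Q$. Those with $\lambda_i>\lambda_j$ contribute $\delta_b^{-1}$, because $\nu_b$ has slopes $-\lambda_i$. So the induced representation in the statement is $\delta_b^{-1/2}$ times the normalized induction of $\boxtimes_i\pi(\phi_i,d_i)$. In each factor of $G_b$ we are inducing supercuspidal representations no two of which are unramified twists of each other. Such an induction is irreducible \cite[\S2]{Tad}, and its parameter is the sum of theirs. Hence the normalized induction is $\pi_\chi$.
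\end{proof}

The next observation is \cite[Proposition 4.3]{Ngu}. We include its proof.

\begin{lemma}\label{lem:list}
Let $\sigma$ be an irreducible representation of $G_b$ such that $\cZ$ acts on $i_{b!}\sigma$ by evaluation at $\phi$. Then $(b,\sigma)=(b_\xi,\sigma_\xi)$ for some $\xi\in\Z^r$.
\end{lemma}

\begin{proof}
Write $\delta_b^{1/2}\otimes\sigma=\boxtimes_\lambda\pi^\lambda$, with one factor for each slope $\lambda$ of $\E_b$. By Theorem \ref{thm:inputs}(2) there is a partition $\{1,\dots,r\}=\coprod J_\lambda$ such that $\pi^\lambda$ has semisimplified parameter $\bigoplus_{i\in J_\lambda}\phi_i$. By (A) there is no non-zero map $\phi\to\phi(1)$, so the monodromy vanishes and this sum is the parameter of $\pi^\lambda$. It must be relevant for the factor of $G_b$ at $\lambda$, which means that the denominator of $\lambda$ divides $n_i$ for all $i\in J_\lambda$. Take for $\xi$ the character whose $i$-th entry is $\lambda n_i$ when $i\in J_\lambda$.
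\end{proof}

\section{An analogue of Leibniz' rule}\label{sec:leibniz}

Let $\Bun_P$ be the stack of flags $0=\E_0\subset\E_1\subset\dots\subset\E_r=\E$ in which $\gr_i\E=\E_i/\E_{i-1}$ is a vector bundle of rank $n_i$. It has maps $\fp:\Bun_P\to\Bun_n$, $\gr_i:\Bun_P\to\Bun_{n_i}$ and $\varpi:\Bun_P\to*$. For any $\chi=(d_1,\dots,d_r)$ and any lisse sheaf $A$ on $\Bun_n$, define
\[
\cA_\chi=\bigotimes_i\gr_i^*\cA(\psi_i^\vee,d_i),\qquad
\CT_\chi(A)=\varpi_\natural(\fp^*A\otimes\cA_\chi)[m(\chi)]\in\Ds(*).
\]

\subsection{The constant term of a Hecke operator}

Since $W$ acts on $TA$, the same formula defines $\CT_\chi(TA)$ as an object of $\Ds([*/W])$.

\begin{proposition}\label{prop:leibniz}
For every $\chi\in\Z^r$ and every lisse $A$, the object $\CT_\chi(TA)$ of $\Ds([*/W])$ has a finite filtration with graded pieces
\[
\CT_{\chi-e_i}(A)\otimes\psi_i(-m_i/2),\qquad1\leq i\leq r .
\]
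\end{proposition}

\begin{proof}
By \eqref{eq:drinfeld} and base change we may work over $\Div^1$. Let $Y$ classify the data $(\E'_\bullet,\Delta,\E\subset\E')$, where $\E'_\bullet$ is a point of $\Bun_P$ and $L=\E'/\E$ is a line bundle on $\Delta$. Forgetting $\E$ gives a projective bundle $f:Y\to\Bun_P\times\Div^1$. Let $B$ be the pullback of $A$ under the map $Y\to\Bun_n$ given by $\E$. By base change, $\fp^*TA=f_\natural B\langle1-n\rangle$.

\smallskip\noindent\textbf{Step 1: the strata.}
Let $Z_i\subset Y$ be the locus where $\E'_{i-1}\to L$ vanishes. It is a linear subbundle of codimension $n_{<i}$, and $Y=Z_1\supset\dots\supset Z_{r+1}=\emptyset$. Put $Y_i=Z_i\setminus Z_{i+1}$. By Lemma \ref{lem:gysin}, $f_\natural B$ has a filtration with graded pieces $(f|_{Y_i})_\natural B\langle2n_{<i}\rangle$. By the projection formula, $\CT_\chi(TA)$ then has a filtration with graded pieces
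\begin{equation}\label{eq:piece}
(Y_i\to\Div^1)_\natural(B\otimes f^*\cA_\chi)\,\langle1-n+2n_{<i}\rangle[m(\chi)].
\end{equation}

\smallskip\noindent\textbf{Step 2: moving the flag from $\E'$ to $\E$.}
On $Y_i$ the map $\E'_j\to L$ is zero for $j<i$ and surjective for $j\geq i$. Its kernels $\E_j=\E\cap\E'_j$ therefore form a flag in $\E$, with
\[
\gr_j\E=\gr_j\E'\quad(j\neq i),\qquad\gr_i\E=\ker(\gr_i\E'\to L).
\]
Let $\mathcal H_i$ classify the data $(\E_\bullet,\Delta,\gr_i\E\subset\cG')$; it is the base change of $s:\Hck_{n_i}\to\Bun_{n_i}\times\Div^1$ along $\gr_i$. Taking $\cG'=\gr_i\E'$ defines a map $u:Y_i\to\mathcal H_i$.

We claim that $u$ is an affine bundle. A point of $\mathcal H_i$ gives a line $\overline L=\cG'/\gr_i\E$ in $(\gr_i\E)(\Delta)|_\Delta$. A point of $Y_i$ above it gives a lift of $\overline L$ to the line $L=\E'_i/\E_i$ in $\E_i(\Delta)|_\Delta$. Conversely, any lift $L$ comes from a unique point of $Y_i$: take $\E'_j=\E_j$ for $j<i$, and take for $\E'_j$ the preimage of $L$ in $\E_j(\Delta)$ for $j\geq i$. The lifts form a torsor under the vector bundle $\mathcal Hom(\overline L,\E_{i-1}(\Delta)|_\Delta)$, which proves the claim.

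\smallskip\noindent\textbf{Step 3: integration.}
On $Y_i$, the sheaf $B\otimes f^*\cA_\chi$ is the pullback under $u$ of
\[
\fp^*A\otimes\bigotimes_{j\neq i}\gr_j^*\cA(\psi_j^\vee,d_j)\otimes t^*\cA(\psi_i^\vee,d_i),
\]
where $\fp$ and $\gr_j$ now refer to $\E_\bullet$, and $t$ refers to $\cG'$. As $u_\natural\Lambda=\Lambda$, we may compute \eqref{eq:piece} on $\mathcal H_i$ with this sheaf. Push it forward to $\Bun_P\times\Div^1$ by forgetting $\cG'$. By (S1) this only affects the last factor, which becomes the pullback under $\gr_i$ of
\[
s_\natural t^*\cA(\psi_i^\vee,d_i)=T^\vee\cA(\psi_i^\vee,d_i)\langle n_i-1\rangle\simeq\cA(\psi_i^\vee,d_i-1)\boxtimes\psi_i\,\langle n_i-1\rangle ,
\]
by Theorem \ref{thm:inputs}(3). Since $(1-n+2n_{<i})+(n_i-1)=-m_i$, the piece \eqref{eq:piece} is
\[
\varpi_\natural(\fp^*A\otimes\cA_{\chi-e_i})\otimes\psi_i\,\langle-m_i\rangle[m(\chi)].
\]
This is the stated object, because $m(\chi)-m_i=m(\chi-e_i)$.
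\end{proof}

\begin{corollary}\label{cor:translate}
For every $A\in\cD$ and $\chi\in\Z^r$ we have $\CT_\chi(C_\chi\star A)\simeq\CT_0(A)$.
\end{corollary}

\begin{proof}
Fix $i$. As $\phi|_I$ is semisimple and multiplicity free, there is an element $a$ of the abstract group algebra $\Lambda[I]$ that acts on $\phi_i$ as an idempotent of rank one and on the other $\phi_j$ as zero. Consider the exact functor
\[
\Ds([*/W])\longrightarrow\Ds(*),\qquad M\longmapsto\varinjlim\big(M\xrightarrow{a}M\xrightarrow{a}\cdots\big).
\]
By \eqref{eq:T} it sends $\CT_\chi(TA)$ to $\CT_\chi(C_{e_i}\star A)$. Now $\psi_j(-m_j/2)$ and $\phi_j$ have the same restriction to $I$. So the functor sends the $i$-th graded piece in Proposition \ref{prop:leibniz} to $\CT_{\chi-e_i}(A)$ and kills the others. Hence
\[
\CT_\chi(C_{e_i}\star A)\simeq\CT_{\chi-e_i}(A).
\]
Apply this with $C_{\chi-e_i}\star A$ in place of $A$. It shows that the isomorphism class of $\CT_\chi(C_\chi\star A)$ is the same for $\chi$ and for $\chi-e_i$. So it is independent of $\chi$.
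\end{proof}

\subsection{Dominant characters}

\begin{proposition}\label{prop:dominant}
If $\chi$ is dominant, then $\RHom(\CT_\chi(A),\Lambda)\simeq h_\chi(A)$ for every lisse $A$.
\end{proposition}

\begin{proof}
Let $b$ and $Q$ be as in Lemma \ref{lem:induced}, and put $\theta=\boxtimes_i\pi(\psi_i,d_i)$, inflated to $Q$. The sheaf $\cA_\chi$ is extended by zero from the open substack $\mathcal U\subset\Bun_P$ where each $\gr_i\E$ is semistable of degree $d_i$, that is, v-locally isomorphic to $\cG_i$.

For $i<j$ the bundle $\mathcal Hom(\cG_j,\cG_i)$ is semistable of slope $\lambda_i-\lambda_j\geq0$, so its $H^1$ vanishes v-locally \cite[II.2.5]{FS}. Every flag in $\mathcal U$ is therefore v-locally split, and $\mathcal U$ is the classifying stack of the stabilizer of the split flag in $\Aut(\E_b)$. The group $\widetilde G_b^0$ preserves this flag, since the flag refines the Harder--Narasimhan filtration. Thus $\mathcal U=[*/\widetilde G_b^0\rtimes Q]$.

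Under \eqref{eq:ff}, the restrictions of $\fp^*A$ and $\cA_\chi$ to $\mathcal U$ correspond to $(i_b^*A)|_Q$ and $\theta^\vee$. Adjunction, the admissibility of $\theta$ and Frobenius reciprocity give
\begin{align*}
\RHom\big(\varpi_\natural(\fp^*A\otimes\cA_\chi),\Lambda\big)&\simeq\RHom_Q(i_b^*A\otimes\theta^\vee,\Lambda)\\
&\simeq\RHom_Q(i_b^*A,\theta)\simeq\RHom_{G_b}(i_b^*A,\ind_Q^{G_b}\theta).
\end{align*}
Shift by $-m(\chi)$ and apply Lemma \ref{lem:induced}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Translation of the functors $h_\xi$}

Let $\xi\in\Z^r$, and number the $\phi_i$ so that $\xi$ is dominant. The character $0$ is dominant as well. So Corollary \ref{cor:translate} and Proposition \ref{prop:dominant} give $h_\xi(C_\xi\star A)\simeq h_0(A)$ for all $A\in\cD$. Neither side depends on the numbering, so this holds for all $\xi$. It follows that
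\begin{equation}\label{eq:key}
h_\xi(C_\chi\star A)\simeq h_0(C_{\chi-\xi}\star A)\simeq h_{\xi-\chi}(A)\qquad(A\in\cD,\ \ \xi,\chi\in\Z^r).
\end{equation}
Now fix $\chi$ and put $\F=C_\chi\star\F_0$. The sheaf $\F_0$ is supported on the trivial bundle, and $b_{\xi-\chi}$ is trivial only when $\xi=\chi$. Hence
\begin{equation}\label{eq:values}
h_\xi(\F)=0\quad\text{for }\xi\neq\chi,\qquad h_\chi(\F)\simeq\RHom(\pi_0,\pi_0).
\end{equation}

\subsection{The support of $C_\chi\star\F_0$}

The sheaf $\F_0$ is compact and ULA, and $\cZ$ acts on it by evaluation at $\phi$. The same is then true of $\F$. Suppose that $i_b^*\F\neq0$. Its top cohomology group has an irreducible quotient. By Lemmas \ref{lem:centre} and \ref{lem:list}, this quotient is $\sigma_\xi$ for some $\xi$ with $b_\xi=b$. Then $h_\xi(\F)\neq0$, and \eqref{eq:values} gives $\xi=\chi$.

Therefore $\F=i_{b_\chi!}K$ for a non-zero bounded complex $K$ with cohomology of finite length, whose top cohomology group surjects onto $\sigma_\chi$.

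\subsection{The stalk at $b_\chi$}

As $C_\chi\star-$ is an equivalence, $\RHom(K,K)\simeq\RHom(\pi_0,\pi_0)$. So $\End(K)=\Lambda$, and $\Hom(K,K[k])=0$ for $k<0$. The Bernstein centre of $G_{b_\chi}$ thus acts on $K$ by scalars, and all constituents of $H^*(K)$ have the same supercuspidal support \cite{Ber}. By Lemma \ref{lem:induced}, $\sigma_\chi$ is the full parabolic induction of a supercuspidal representation. So all these constituents are isomorphic to $\sigma_\chi$.

Let $u\leq v$ be the lowest and highest degrees in which $K$ has cohomology. The cohomology of $h_\chi(\F)=\RHom(K,\sigma_\chi[-d_\chi])$ begins in degree $d_\chi-v$. By \eqref{eq:values} it begins in degree $0$, so $v=d_\chi$. Choose a surjection $H^v(K)\to\sigma_\chi$ and an injection $\sigma_\chi\to H^u(K)$. The composite
\[
K\longrightarrow H^v(K)[-v]\longrightarrow\sigma_\chi[-v]\longrightarrow H^u(K)[-v]\longrightarrow K[u-v]
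\]
is non-zero, since on $H^v$ it has image $\sigma_\chi$. Hence $u=v$, and the composite is a non-zero scalar. Its image is then all of $H^v(K)$. We conclude that $K\simeq\sigma_\chi[-d_\chi]$, that is, $C_\chi\star\F_0\simeq\F_\chi$. This proves Theorem \ref{thm:main}.\qed

\section{On the decomposition into Bernstein blocks}\label{sec:blocks}

Since \eqref{eq:key} holds for all of $\cD$, it also gives the decomposition obtained in \cite[\S9]{Ngu}. Let $\cD_\xi$ be the category of sheaves $i_{b_\xi!}K$, where $K$ is a compact complex in the Bernstein block of $\sigma_\xi$.

\begin{corollary}
We have $C_\chi\star\cD_\xi=\cD_{\xi+\chi}$ and $\cD=\bigoplus_{\xi\in\Z^r}\cD_\xi$.
\end{corollary}

\begin{proof}
Each $\Lambda$-point $\phi'$ of $[C_\phi]$ satisfies (A) and gives the same line bundles $C_\chi$. Write $\sigma_\xi^{\phi'}$ and $h_\xi^{\phi'}$ for the objects attached to it. By Lemma \ref{lem:induced}, the irreducible representations in the block of $\sigma_\xi$ are the $\sigma_\xi^{\phi'}$. By (A), different $\xi$ give different blocks. Apply Lemma \ref{lem:centre} to the idempotent of $[C_\phi]$. With Theorem \ref{thm:inputs}(2) and Lemma \ref{lem:list}, it shows that a compact sheaf lies in $\cD$ exactly when its stalks lie in sums of these blocks. So the $\cD_\xi$ lie in $\cD$ and generate it.

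For $A\in\cD$, the component of $i_{b_\xi}^*A$ in the block of $\sigma_\xi$ is non-zero if and only if $h_\xi^{\phi'}(A)\neq0$ for some $\phi'$. One sees this by taking an irreducible quotient of its top cohomology group. The first claim now follows from \eqref{eq:key}.

It remains to show that $\RHom(\cD_\xi,\cD_\eta)=0$ for $\xi\neq\eta$. By the first claim we may assume $\xi=0$. Then $\cD_0$ is extended by zero from an open stratum on which the objects of $\cD_\eta$ vanish.
\end{proof}

\end{document}
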